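\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\HS}{\langle\mathsf{S}\rangle}
\newcommand{\HR}{\langle\mathsf{R}\rangle}
\newcommand{\HG}{\langle\mathsf{G}\rangle}
\newcommand{\HA}{\langle\mathsf{A}\rangle}
\newenvironment{Assumption}[1]
{\begin{description}\item[$#1$]}{\end{description}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\begin{document}

\title{\textbf{Quantum Tubes about Arbitrary Curves on Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
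\maketitle

\begin{abstract}
\noindent
We study the Dirichlet Laplacian in a tube of constant radius about an infinite curve in a complete Riemannian manifold of any dimension. The curve is merely continuous and the tube may overlap itself. We only ask that the two halves of the curve go to infinity and are not asymptotic to each other. If the Ricci curvature of the tube is bounded from below by that of a space form, we prove that the spectrum starts strictly below the threshold of the tube about a geodesic in the space form, unless the two tubes are isometric. On surfaces, the comparison with the straight strip holds also under an integral condition on the Gauss curvature. Bound states follow for asymptotically geodesic tubes.
\end{abstract}

\section{Introduction}

A planar strip which is bent, but straight at infinity, carries a Dirichlet eigenvalue below its essential spectrum. This was discovered by P.~Exner and P.~\v{S}eba,~\cite{ES}, and extended to wider strips and to Euclidean tubes in~\cite{GJ,DE,ChDFK}. D.~Krej\v{c}i\v{r}\'{\i}k,~\cite{K1}, replaced the plane by a surface of Gauss curvature~$K$. His main result says that an asymptotically geodesic strip~$\Omega$ of half-width~$a$ about a curve~$\Sigma$ has a bound state whenever it is not the straight flat strip, $K$~is integrable and
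\begin{equation}\label{condition}
  \int_\Omega K\,\cos^2\frac{\pi\dist(\cdot,\Sigma)}{2a}\ \geq\ 0\,.
\end{equation}
The strip has to be covered by a single, uniformly elliptic system of Fermi coordinates. Thus the curve is of class~$C^2$, the width is limited by the curvatures, and overlaps are forbidden.

The purpose of this paper is to show that none of these restrictions is needed, and that the phenomenon is not two-dimensional. We consider a continuous curve in a manifold of dimension~$n\geq2$ and its neighbourhood~$\Omega$ of radius~$a$. We suppose either that $\Ric\geq(n-1)K_0$ on~$\Omega$ for a real constant~$K_0$, or that $n=2$, the negative part of~$K$ is integrable and~\eqref{condition} holds. If the two halves of the curve are not mutually asymptotic, we obtain a dichotomy: \emph{either $\Omega$ is the tube about a geodesic in constant curvature~$K_0$} (zero in the second case), \emph{or its spectrum starts strictly below the spectrum of that tube.}

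\medskip

The paper is organised as follows. Section~\ref{Sec.Pre} introduces the tubes and our assumptions, and Section~\ref{Sec.Mot} explains the strategy. The basic tool is proved in Section~\ref{Sec.Vol}. It is a monotonicity formula of Bishop--Gromov type for neighbourhoods of curves, in which the exponent~$n$ is lowered to~$n-1$. The threshold of the essential spectrum is located in Theorem~\ref{EssSp} of Section~\ref{Sec.Ess}. Section~\ref{Sec.Disc} contains the main result, Theorem~\ref{Main}, and its consequence for bound states, Corollary~\ref{DiscSp}. Examples in Section~\ref{Sec.Ex} show that the condition on the two halves cannot be dropped, that zero in~\eqref{condition} cannot be lowered, and that scalar curvature cannot replace Ricci curvature.

The work which followed~\cite{K1} concerns mainly Hardy inequalities in negatively curved strips, \cite{K3,KK}, and ruled strips in~$\Real^n$,~\cite{KZ}. Tubes about submanifolds of Euclidean spaces are treated in~\cite{LL}, and general ambient manifolds in the thin limit in~\cite{WT}. All these papers rely on Fermi coordinates. Corners and cut loci have been handled in special geometries; see for instance~\cite{ABGM,KKK}. On the geometric side, our theorem is an analogue for tubes of S.-Y.~Cheng's comparison theorem for balls,~\cite{Cheng}. The comparison theorems for tubes known to us, \cite{HK,Lee,Chahine}, concern smooth submanifolds and, for curves in dimension $n\geq3$, need more than a Ricci bound. As far as we know, Theorem~\ref{Main} is new in this generality even in~$\Real^n$.

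Several ideas are borrowed. The transplanted transverse ground state is the trial function of~\cite{Cheng,GJ,K1}. Sweeping a tube out by a moving ball is a known way to prove Hotelling's volume inequality,~\cite{Hot,JS}. The combination of radial trial functions with Fiala's inequality is familiar from the theory of stable minimal surfaces; see~\cite{BC} and references therein.

\section{Preliminaries}\label{Sec.Pre}

\subsection{Definitions}
Let~$M$ be a smooth, connected, complete Riemannian manifold of dimension $n\geq2$. For a closed set $A\subset M$ we write $d_A:=\dist(\cdot,A)$ and $A_r:=\{d_A<r\}$. Open balls are denoted by $B(q,r)$ and the volume by~$|\cdot|$. Since $|\nabla d_A|=1$ almost everywhere outside~$A$, the sets $\{d_A=r\}$ with $r>0$ have volume zero.

An \emph{infinite curve} is the image~$\Sigma$ of a continuous map $p:\Real\to M$ such that $p(s)$ leaves every bounded set as $|s|\to\infty$. It need not be simple or rectifiable. Given $a>0$, we put
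$$
  d:=d_\Sigma\,,\qquad \Omega:=\{d<a\}\,.
$$
The halves $\Sigma^+:=p([0,\infty))$ and $\Sigma^-:=p((-\infty,0])$ are not mutually asymptotic if
\begin{Assumption}{\HS}
$\dist(p(s),\Sigma^-)+\dist(p(-s),\Sigma^+)$ does not tend to zero as $s\to+\infty$.
\end{Assumption}
An \emph{arc} is a set $C=p([s,t])$, and $C\to\Sigma$ means that $s\to-\infty$ and $t\to+\infty$. The positive and negative variations of a function on an interval~$I$ are denoted by $\Var^\pm_I$. The letter~$c$ stands for positive constants which depend only on the tube and on the number~$K_0$ below, and which may change from line to line.

\subsection{Hamiltonian}
The Hamiltonian~$H$ is the self-adjoint operator in $L^2(\Omega)$ associated with the form $Q[u]:=\|\nabla u\|^2$ on $W_0^{1,2}(\Omega)$. The form domain contains every Lipschitz function on~$M$ which has bounded support and vanishes outside~$\Omega$. All our functions are real.

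\subsection{Geodesic Tubes}
Fix $K_0\in\Real$. If $K_0>0$, we suppose $a<\pi/(2\sqrt{K_0})$, so that the following model exists. Let $S''+K_0S=0$, $S(0)=0$, $S'(0)=1$, and put $v:=S^{n-1}$. The model tube~$\Omega_0$ is the product of~$\Real$ with the $(n-1)$-dimensional ball $\{r<a\}$, equipped with the metric
\begin{equation}\label{model}
  S'(r)^2\,ds^2+dr^2+S(r)^2\,d\omega^2
\end{equation}
of constant curvature~$K_0$. We call~$\Omega$ \emph{geodesic} if there is an isometry of~$\Omega_0$ onto~$\Omega$ which takes the axis onto~$\Sigma$.

By separation of variables, the Dirichlet spectrum of~$\Omega_0$ is $[E_1,\infty)$, where $E_1>0$ is the first eigenvalue of
$$
  (v'\chi')'+E_1v'\chi=0\,,\qquad \chi'(0)=0\,,\quad\chi(a)=0\,.
$$
We normalise $\chi(0)=1$. The function~$\chi$ is smooth and even, $\chi''(0)=-E_1/(n-1)$, and $\chi'<0$ on $(0,a]$. For $n=2$ and $K_0=0$ one has $E_1=\pi^2/(2a)^2$ and $\chi(r)=\cos(\pi r/2a)$. On $[0,a]$ we define
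$$
  F:=\chi'^2-E_1\chi^2\,,\qquad G(r):=\int_0^rF'v\,,\qquad c_0:=\int_0^aFv\,,
$$
and we extend $\chi$, $\chi'$ and~$F$ by zero to $r>a$. Note that $F(a)>0$.

\begin{Lemma}\label{Lem.model}
One has $G>0$ on $(0,a]$, and $\int_r^aFv>0$ for all $r\in[0,a)$.
\end{Lemma}
\begin{proof}
The equation gives $Fv'=(v'\chi\chi')'$ and $-v'\chi'=E_1\int_0^rv'\chi\geq E_1v\chi$. Hence $G=Fv-v'\chi\chi'\geq v\chi'^2$. Since $(v/v')'=1/((n-1)S'^2)>0$, we also get
$$
  \int_r^aFv=-(v\chi\chi')(r)-\int_r^av'\chi\chi'\,(v/v')'>0\,. \qedhere
$$
\end{proof}

We put
$$
  \tQ(u,w):=\int_M(\nabla u\cdot\nabla w-E_1uw)\,,\qquad
  \psi:=\chi(d)\,,\qquad \psi_A:=\chi(d_A)\,,
$$
and $\tQ[u]:=\tQ(u,u)$. For Lipschitz functions the integral makes sense as soon as one of them has bounded support. The \emph{energy} of a compact set~$A$ is
$$
  \En(A):=\int_MF(d_A)=\tQ[\psi_A]\,.
$$
If $A\subset\Sigma$, then $\psi_A$ belongs to the form domain.

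\subsection{Curvature and Polar Coordinates}
We work under one of the following two assumptions.
\begin{Assumption}{\HR}
$\Ric\geq(n-1)K_0$ on~$\Omega$.
\end{Assumption}
\begin{Assumption}{\HG}
$n=2$, $K_0=0$, $K_-:=\max\{-K,0\}\in L^1(\Omega)$, and $\int_\Omega K\psi^2\in[0,+\infty]$.
\end{Assumption}
To treat them together, we set $\Lambda:=0$ under~$\HR$ and $\Lambda:=K_-$ under~$\HG$.

Write the volume element in polar coordinates at~$q$ as $\theta_q(r,\nu)\,v(r)\,dr\,d\nu$, with $\theta_q:=0$ beyond the cut locus. Let $B(q,R)\subset\Omega$ with $R\leq a$, and let $g\geq0$ be a Lipschitz function which does not increase along the minimising geodesics issuing from~$q$. Put $\varsigma(r):=\int g(\exp_qr\nu)\,\theta_q(r,\nu)\,d\nu$. Then
\begin{equation}\label{polar}
  \int_{B(q,R)}g\,f(d_q)=\int_0^Rf\varsigma v
  \qquad\text{and}\qquad
  \Var^+_{(0,R)}\varsigma\leq\int_{B(q,R)}g\Lambda
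\end{equation}
for every bounded~$f$. Under~$\HR$ the inequality is Bishop's theorem, by which $\theta_q\leq1$ is non-increasing in~$r$. Under~$\HG$ the function $J:=r\theta_q$ solves the Jacobi equation $J''+KJ=0$ up to the cut locus, so $\partial_r\theta_q\leq r^{-2}\int_0^rtK_-J\,dt$. We multiply by~$g$, use its monotonicity to bring it under the integral, and integrate over~$r$ and~$\nu$.

\section{Motivation}\label{Sec.Mot}
This section is informal and is not used in the proofs. In~\cite{K1} the function~$\psi$ is multiplied by a slowly varying function of the longitudinal Fermi coordinate. We have no such coordinate, so we truncate the curve and use~$\psi_C$ for a long arc~$C$.

In a geodesic tube, $\En(C)=|\mathbb{S}^{n-1}|\,c_0$ for all arcs. This is the energy of one point, and it is carried by the two half-balls at the extremities of~$C$. We shall see that under~$\HR$ the energy can only decrease when an arc grows. It then remains to remove the two half-balls. If there is no spectrum below~$E_1$, the total decrease is finite. This forces~$\Sigma$ to look like a straight line near suitable distant points, and there the removal can be carried out. One obtains approximations of~$\psi$ with arbitrarily small energy. Hence $-\Delta\psi=E_1\psi$, which is possible only in the geodesic tube.

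\section{Volume Comparison}\label{Sec.Vol}
For a compact set~$A$, put
$$
  \ell(A):=\int_\Omega\Lambda\,\big(\min\{d_A,a\}-d\big)_+\,.
$$
This quantity decreases when~$A$ grows, and $\ell(C)\to0$ as $C\to\Sigma$ by dominated convergence. Under~$\HR$ it vanishes.

\begin{Proposition}\label{Prop.Vol}
Assume~$\HR$ or~$\HG$. Let~$\Gamma$ be an arc, let $A\subset M$ be a compact set which meets~$\Gamma$, and put
$$
  W(r):=|\Gamma_r\setminus A_r|\,/\,v(r)\,.
$$
Then $\Var^+_{(0,a]}W\leq\ell(A)$. In particular, $W$~is non-increasing under~$\HR$. Moreover, for every $\rho\in(0,a)$,
\begin{equation}\label{energy}
  \En(A\cup\Gamma)+\Big(\min_{[\rho,a]}G\Big)\Var^-_{[\rho,a]}W
  \ \leq\ \En(A)+c\,\ell(A)\,.
\end{equation}
\end{Proposition}
\begin{proof}
Run through~$\Gamma$ along a path starting at a point $q_0\in A$, inscribe a broken geodesic in this path, and subdivide it finely. This gives finite sequences $q_0,\dots,q_N$ which converge to~$\Gamma$ in the Hausdorff distance and whose steps $\delta_i:=\dist(q_{i-1},q_i)$ satisfy $\sum\delta_i^2\to0$. Fix $R<a$. We may suppose that $B(q_i,R)\subset\Omega$ and $\delta_i<a-R$. Define
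$$
  h_0:=d_A\,,\qquad h_i:=\min\{h_{i-1},d_{q_i}\}\,,\qquad
  g_i:=h_{i-1}-h_i=(h_{i-1}-d_{q_i})_+\,.
$$
Since $h_{i-1}\leq d_{q_{i-1}}$, we have $g_i\leq\delta_i$. Since $h_{i-1}$ is $1$-Lipschitz, $g_i$~does not increase along the minimising geodesics from~$q_i$. Let~$\varsigma_i$ be the corresponding function in~\eqref{polar}. Where $g_i>0$ one has $h_i=d_{q_i}$. Therefore, for $f\in C_0^\infty((0,R))$,
$$
  \int_M\int_{h_N}^{h_0}f(r)\,dr
  =\sum_i\Big(\int_Mg_i\,f(d_{q_i})+O(\delta_i^2)\Big)
  =\int_0^Rfv\sum_i\varsigma_i+o(1)\,.
$$
As $h_N\to\min\{d_A,d_\Gamma\}$ uniformly, the left-hand side tends to $\int fvW$. Thus $\sum\varsigma_i\to W$ in the sense of distributions on $(0,R)$.

At any point, the intervals $(h_i,h_{i-1})$ with $d_{q_i}<R$ are disjoint and lie in $(h_N,\min\{d_A,a\})$. By~\eqref{polar},
$$
  \Var^+_{(0,R)}\sum_i\varsigma_i
  \leq\int_\Omega\Lambda\,\big(\min\{d_A,a\}-h_N\big)_+\leq\ell(A)+o(1)\,.
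$$
The positive variation is lower semicontinuous, $W$~is continuous and $R<a$ is arbitrary. This proves the first claim.

For $t\neq a$ we have $F(t)=F(a)1_{\{t<a\}}-\int_0^aF'(r)1_{\{t<r\}}\,dr$. Hence
$$
  \En(A\cup\Gamma)-\En(A)=G(a)W(a)-\int_0^aG'W=\int_0^aG\,dW\,.
$$
Fubini's theorem applies in the last step because $v(r)\int_r^a|dW|\leq v(r)(W(r)+2\ell(A))$ is bounded. Now~\eqref{energy} follows from Lemma~\ref{Lem.model}.
\end{proof}

\section{Essential Spectrum}\label{Sec.Ess}
We call the tube \emph{asymptotically geodesic} if
\begin{Assumption}{\HA}
for some~$s_0$ there is a $C^1$-diffeomorphism of $\Omega_0\cap\{|s|>s_0\}$ onto the complement of a bounded set in~$\Omega$, which takes bounded sets to bounded sets, and under which the ratio of the two metrics tends to~$1$ uniformly as $|s|\to\infty$.
\end{Assumption}

\begin{Theorem}\label{EssSp}
Under~$\HA$, $\inf\sigma_\mathrm{ess}(H)=E_1$. Under~$\HR$ alone, $\inf\sigma_\mathrm{ess}(H)\leq E_1$.
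\end{Theorem}
\begin{proof}
By Persson's formula,~\cite{Persson}, $\inf\sigma_\mathrm{ess}(H)$ is the limit of the infima of $Q[u]/\|u\|^2$ over functions supported outside larger and larger balls. Under~$\HA$ these quotients agree with those of~$\Omega_0$ up to a factor tending to~$1$, so the limit is at least~$E_1$. The functions $\varphi(s)\chi(r)$, with slowly varying~$\varphi$ of disjoint supports, give the opposite inequality.

Assume~$\HR$. Outside any bounded set there is an arc~$C$ containing~$N$ points~$q_i$ at mutual distances greater than~$a$. By~\eqref{energy} and the Bishop--Gromov inequality,
$$
  N\,\tQ[\psi_C]\leq\sum_i\En(\{q_i\})\leq c\sum_i|B(q_i,a/2)|\leq c\,\|\psi_C\|^2\,.
$$
We thus have infinitely many functions with disjoint supports and Rayleigh quotients at most $E_1+c/N$, where~$N$ is arbitrary.
\end{proof}

\section{Discrete Spectrum}\label{Sec.Disc}
The main result does not require~$\HA$.

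\begin{Theorem}\label{Main}
Let~$\Sigma$ be an infinite curve satisfying~$\HS$, and assume~$\HR$ or~$\HG$. Then
$$
  \inf\sigma(H)\leq E_1\,,
$$
and equality holds if and only if~$\Omega$ is geodesic.
\end{Theorem}

A geodesic tube gives equality. Therefore we suppose in Sections~\ref{Sec.Cut}--\ref{Sec.Rigid} that the hypotheses of the theorem hold and that
\begin{equation}\label{positive}
  \tQ[u]\geq0\qquad\text{for all } u\in W_0^{1,2}(\Omega)\,,
\end{equation}
and we prove that~$\Omega$ is geodesic.

\subsection{The Trial Function}\label{Sec.Cut}
By~\eqref{energy} and~\eqref{positive}, $0\leq\En(\Gamma)\leq\En(C)+c\,\ell(C)$ for all arcs $C\subset\Gamma$. Consequently the limit
$$
  e:=\lim_{C\to\Sigma}\En(C)\in[0,\infty)
$$
exists. Given an arc~$C$ and a compact set $A\supset C$, define
$$
  Z(r):=|(\Sigma_r\cap A_r)\setminus C_r|\,/\,v(r)\,.
$$

\begin{Lemma}\label{Lem.Z}
For each $\rho\in(0,a)$, $\Var^-_{[\rho,a]}Z\to0$ as $C\to\Sigma$, uniformly in~$A$.
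\end{Lemma}
\begin{proof}
Take an arc $\Gamma\supset C$ which contains $\Sigma\cap A_{2a}$. Then $Z=W_C-W_A$ on $(0,a]$, where $W_C$ and~$W_A$ are the functions of Proposition~\ref{Prop.Vol} for the pairs $(\Gamma,C)$ and $(\Gamma,A)$. Hence
$$
  \Var^-_{[\rho,a]}Z\leq\Var^-_{[\rho,a]}W_C+\Var^+_{[\rho,a]}W_A
  \leq\frac{\En(C)-\En(\Gamma)+c\,\ell(C)}{\min_{[\rho,a]}G}+\ell(C)\,,
$$
and the right-hand side tends to zero.
\end{proof}

Let $0<\eps\leq\rho$ and $D:=d_C$, so that $D\geq d$. We switch~$\psi_C$ off where the rest of the curve is closer than~$C$:
\begin{equation}\label{trial}
  u_C:=(1-\Theta)\,\chi(D)\,,\qquad
  \Theta:=\min\Big\{1,\frac{(D-\max\{d,\rho\})_+}{\eps}\Big\}\,.
\end{equation}
This function lies in the form domain. On any given bounded set it coincides with~$\psi$ once~$C$ is long enough. In the next lemma we take $A:=\{D\leq\eps\}$, so that
\begin{equation}\label{Zeps}
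  v(r)Z(r)=|\{d<r\leq D<r+\eps\}|\,.
\end{equation}

\begin{Lemma}\label{Lem.Cut}
For all sufficiently small~$\rho$ and all $\eps\in(0,\rho]$ there is $\mu>0$ such that, as $C\to\Sigma$,
$$
  \tQ(\psi,u_C)+\mu\,\|\nabla(\psi_C-u_C)\|^2
  \ \leq\ e-(c_0-c\rho)\,\frac{Z(\rho)}{\eps}+o(1)\,.
$$
The constant~$c$ does not depend on $\rho$, $\eps$ or~$C$.
\end{Lemma}
\begin{proof}
We have $\tQ(\psi,u_C)=I_1+I_2$, where
\begin{align*}
  I_1&:=\int_{\{D<a\}}(1-\Theta)\big[\chi'(d)\chi'(D)\,\nabla d\cdot\nabla D-E_1\chi(d)\chi(D)\big]\,,\\
  I_2&:=\int_{\{D<a\}}\chi(D)\,|\chi'(d)|\,\nabla d\cdot\nabla\Theta\,.
\end{align*}
For small~$\rho$ the function~$|\chi'|$ increases on $[0,\rho]$. It is also Lipschitz on $[0,a]$. Hence $|\chi'(d)|\leq|\chi'(D)|+c\eps\Theta$ wherever $D<a$ and $\Theta<1$. Since $\chi(d)\geq\chi(D)$, it follows that
$$
  I_1\leq\En(C)-\int_{\{D<a\}}\Theta\,(F(D)-c\eps)\,.
$$

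Up to a null set, $\nabla\Theta$ is non-zero on two regions only. On $\{0<\Theta<1,\,d>\rho\}$ we have $\nabla\Theta=(\nabla D-\nabla d)/\eps$, and therefore
$$
  \nabla d\cdot\nabla\Theta=-\tfrac12\,\eps\,|\nabla\Theta|^2\,.
$$
On $\{d<\rho<D<\rho+\eps\}$, which has volume $v(\rho)Z(\rho)$, we have $|\nabla\Theta|=1/\eps$ and $|\chi'(d)|\leq c\rho$. Moreover,
$$
  \|\nabla(\psi_C-u_C)\|^2\leq\int_{\{D<a\}}\big(2\chi(D)|\nabla\Theta|^2+c\,\Theta\big)\,.
$$
With $\mu:=\frac14\eps\min\{\rho,\min_{[\rho,a]}|\chi'|\}$, we conclude that the left-hand side in the lemma is at most
\begin{equation}\label{middle}
  \En(C)-\int_{\{D<a\}}\Theta\,(F(D)-c_1\eps)+c\rho\,\frac{Z(\rho)}{\eps}\,,
\end{equation}
where~$c_1$ depends only on the tube.

At every point, $\eps\Theta$ is the length of the interval $\{r\geq\rho:\,d<r\leq D<r+\eps\}$. Put $f:=(F-c_2\eps)1_{[0,a-\eps)}$ with $c_2:=c_1+\max_{[0,a]}|F'|$. For~$r$ in this interval we have
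$$
  (F(D)-c_1\eps)\,1_{\{D<a\}}\geq f(r)\,.
$$
If $r<a-\eps$, this follows from $r\leq D<r+\eps$. If $r\geq a-\eps$, it follows from $F(a)>0$, because~$\eps$ is small. Let $T(r):=\int_r^afv$. By~\eqref{Zeps} and Fubini's theorem,
$$
  \eps\int_{\{D<a\}}\Theta\,(F(D)-c_1\eps)\geq\int_\rho^afvZ
  =T(\rho)Z(\rho)+\int_\rho^aT\,dZ\,.
$$
Clearly $T(\rho)\geq c_0-c\rho$. For small~$\eps$ we also have $T\geq0$ on $[0,a]$: near~$a$ because $f\geq0$ there, and elsewhere by Lemma~\ref{Lem.model}. So the last integral is at least $-c\Var^-_{[\rho,a]}Z$, which tends to zero by Lemma~\ref{Lem.Z}. It remains to insert this in~\eqref{middle}.
\end{proof}

\subsection{Geometry at Infinity}
We need arcs for which $Z(\rho)/\eps$ is nearly $e/c_0$ or larger. They will be found by rescaling the tube at distant points. We use three known theorems.

\begin{description}
\item[(CC)] \cite{CC1,CC2}. Let $(M_i,q_i)$ be complete $n$-manifolds with $\Ric\geq-\delta_i$ on $B(q_i,1/\delta_i)$, where $\delta_i\to0$, and with $\inf_i|B(q_i,1)|>0$. Then a subsequence converges in the pointed measured Gromov--Hausdorff sense. If the limit contains a line, it is a metric product $\Real\times Y$ in which the line is $\Real\times\{y_0\}$, and the limit measure has the form $dt\otimes m$. (This is the local form of the splitting and volume convergence theorems, whose proofs use the curvature bound on large balls only.)

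\item[(FH)] \cite{Fiala,Hartman}, \cite[Chap.~4]{SST}. Let~$N$ be a point or a smooth closed disc in a complete non-compact surface. Almost every $r>0$ is \emph{regular}: $\{d_N=r\}$ consists of finitely many disjoint piecewise smooth Jordan curves bounding~$N_r$, it meets the cut locus in a finite set, and its corners are reflex. Its length~$L$ satisfies, in the sense of distributions,
$$
  L'(r)\leq2\pi\Eu(N_r)-\int_{N_r}K\,,
$$
where $\Eu$ is the Euler characteristic.

\item[(BL)] \cite{BL}. Let a complete Aleksandrov surface be homeomorphic to~$\Real^2$, and let the positive and negative parts of its curvature measure have masses $\mu_+<2\pi$ and $\mu_-<\infty$. Then it is bi-Lipschitz to~$\Real^2$ with constant $\big((2\pi+\mu_-)/(2\pi-\mu_+)\big)^{1/2}$.
\end{description}

\begin{Lemma}\label{Lem.Surface}
Assume~$\HG$ and $e>0$. Then $e\leq\pi$. Moreover, there is $r_0>0$ such that, as $q\to\infty$ in~$\Sigma$, the ball $B(q,r_0)$ is isometric to a ball in a surface which is bi-Lipschitz to~$\Real^2$ with constant $1+o(1)$.
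\end{Lemma}
\begin{proof}
Every arc~$C$ is a Hausdorff limit of smooth closed discs~$N$, for instance of thin neighbourhoods of finite embedded trees. Here $F=(\chi\chi')'$ and $F(0)<0$, so (FH) gives
$$
  \En(N)\leq\int_0^a(\chi\chi')'L
  \leq2\pi\int_0^a|\chi\chi'|\,\Eu(N_r)\,dr-\frac12\int_MK\psi_N^2\,.
$$
The set~$N_r$ is connected and has non-empty boundary. For regular~$r$ we thus have $\Eu(N_r)\leq1$, with equality only for a disc. By dominated convergence,
\begin{equation}\label{GB}
  \En(C)+\frac12\int_MK\psi_C^2
  \leq\liminf_{N\to C}\,2\pi\int_0^a|\chi\chi'|\,\Eu(N_r)\,dr\leq\pi\,.
\end{equation}
As $C\to\Sigma$, the left-hand side tends to $e+\frac12\int K\psi^2\geq e$. Hence $e\leq\pi$ and $K\psi^2\in L^1(\Omega)$.

Choose $R>0$ so small that the integral of $2\pi|\chi\chi'|$ over $(0,3R)\cup(a-3R,a)$ is less than~$e/2$. By~\eqref{GB}, for every long arc~$C$ and every~$N$ close to it, $N_r$~is a disc for some $r\in[3R,a-3R]$. Thus every ball $B(q,2R)$ with $q\in\Sigma$ lies in a disc contained in~$\Sigma_{a-R}$. Take a regular radius $R'\in(R,2R)$ for~$q$ and fill the holes of $\bar B(q,R')$ inside that disc. We get a closed disc $U_q\subset\Sigma_{a-R}$ with $\partial U_q\subset\partial B(q,R')$.

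The discs~$U_q$ leave every bounded set as $q\to\infty$. Indeed, their boundaries do, so otherwise a sequence of them would exhaust~$M$. Then $\Omega=M$, the area growth is at most quadratic by~(FH), and the trial functions $(1-d_{p(0)}/r)_+$ give $\inf\sigma(H)=0$, contrary to~\eqref{positive}. Since~$K$ is integrable on~$\Sigma_{a-R}$, we deduce that $\eta_q:=\int_{U_q}|K|\to0$.

Let~$k$ be the geodesic curvature of~$\partial U_q$. In polar coordinates, $k\,ds=\partial_rJ\,d\nu$ and $\partial_rJ=1-\int_0^{R'}KJ\,dr$. Hence $\int k_+\,ds\leq2\pi+\eta_q$. By the Gauss--Bonnet formula, $\int k_-\,ds$ and the absolute values of the exterior angles add up to at most~$2\eta_q$. Glue to~$U_q$ the flat collar $\partial U_q\times[0,\infty)$ with the metric $(1+rk_+(s))^2ds^2+dr^2$. By Aleksandrov's gluing theorem,~\cite{AZ}, the result is a complete Aleksandrov surface, and its curvature on the seam is the sum of the turns from the two sides. It is homeomorphic to~$\Real^2$ and has $\mu_++\mu_-\leq3\eta_q$. Now (BL) gives the claim with $r_0:=R/2$.
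\end{proof}

If $e>0$, there is $r_0\in(0,a)$ such that
\begin{equation}\label{balls}
  c^{-1}r^n\leq|B(q,r)|\leq c\,r^n
\end{equation}
for all $r\leq r_0$ and all $q\in\Sigma$ outside a bounded set. Under~$\HG$ this follows from Lemma~\ref{Lem.Surface}. Under~$\HR$ it follows from the Bishop--Gromov inequality, because~\eqref{energy} gives $e\leq\En(\{q\})\leq c\,|B(q,a)|$.

We write $\rho^{-1}X$ for a metric space~$X$ with its distances divided by~$\rho$. The curve~$\Sigma$ always carries the distance of~$M$.

\begin{Lemma}\label{Lem.Blow}
Let $e>0$. Suppose that $q_i\to\infty$ in~$\Sigma$, $\rho_i\to0$, and $(\rho_i^{-1}\Sigma,q_i)\to(\Real,0)$ in the pointed Gromov--Hausdorff sense. Then a subsequence of $(\rho_i^{-1}M,q_i)$ converges, with its volume measure, to a product $(\Real\times Y,(0,y_0),dt\otimes m)$, and~$\Sigma$ converges to $\Real\times\{y_0\}$. Write $|y|:=\dist(y,y_0)$. For $\beta\in(0,1)$, the set
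$$
  O_\beta:=\big\{t>0,\ |y|<1,\ 1<\sqrt{t^2+|y|^2}<1+\beta\big\}
$$
has measure at least $e\beta/(2c_0)-c\beta^{3/2}$.
\end{Lemma}
\begin{proof}
The convergence follows from (CC) and~\eqref{balls} under~$\HR$, and from Lemma~\ref{Lem.Surface} under~$\HG$, where $Y=\Real$. We claim that
\begin{equation}\label{shells}
\begin{aligned}
  (dt\otimes m)\big\{1<\sqrt{t^2+|y|^2}<1+\beta\big\}&\geq e\beta/c_0\,,\\
  m\{1\leq|y|<1+\beta\}&\leq c\beta\,.
\end{aligned}
\end{equation}
This suffices, because half of the first shell lies in $\{t>0\}$, and $|t|\leq\sqrt{3\beta}$ on its part where $|y|\geq1$.

Under~$\HG$ we have $c_0=1/2$ and $e\leq\pi$, so~\eqref{shells} is evident.

Under~$\HR$ the function $\varsigma_q:=\int\theta_q\,d\nu$ is bounded and non-increasing. By Lemma~\ref{Lem.model}, $\int_r^aFv\,(\varsigma_q(r)-\varsigma_q)\geq0$. Therefore
$$
  e\leq\En(\{q\})=\int_0^aFv\,\varsigma_q\leq c_0\,\varsigma_q(r)+c\,r^n
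$$
for all $q\in\Sigma$. In the limit this gives the first inequality in~\eqref{shells}. Next, follow the curve from~$q_i$ until it first reaches the distance~$\rho_i$ from~$q_i$. A subsequence of these arcs converges to a segment of some length $l>0$ through $(0,y_0)$. The $r$-neighbourhood of this segment, with the $r$-ball about $(0,y_0)$ removed, has measure $l\,m\{|y|<r\}$. Proposition~\ref{Prop.Vol} with $A=\{q_i\}$ now shows that $r^{1-n}m\{|y|<r\}$ is non-increasing. Since $m\{|y|<1\}\leq c$ by~\eqref{balls}, the second inequality follows.
\end{proof}

Although~$\Sigma$ is only continuous, there are points to which this lemma applies.

\begin{Lemma}\label{Lem.Line}
Let $e>0$, and let~$\Gamma_j$ be arcs of a fixed diameter $\delta_0\in(0,r_0/8]$ which leave every bounded set. After passing to a subsequence, there are points $x_j\in\Gamma_j$ such that $(\rho_i^{-1}\Sigma,x_{j_i})\to(\Real,0)$ whenever $\rho_i\to0$ and $j_i\to\infty$ sufficiently fast.
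\end{Lemma}
\begin{proof}
Pick $z_j\in\Gamma_j$ and put $X_j:=\Sigma\cap\bar B(z_j,r_0/2)$. Given $\delta\in(0,r_0/2)$, fix an arc~$C$ for which the variation in Lemma~\ref{Lem.Z} over $[\delta,a]$ is at most~$1$. Take $A:=C\cup\bar B(z_j,r_0/2)$. If~$j$ is large and~$X_j$ contains~$N$ points at mutual distances at least~$2\delta$, then~\eqref{balls} yields
$$
  c^{-1}N\delta\leq Z(\delta)\leq Z(r_0/2)+1\leq\frac{|B(z_j,r_0)|}{v(r_0/2)}+1\leq c\,.
$$
So $N\leq c/\delta$. By Gromov's compactness theorem, a subsequence of~$X_j$ converges to a compact metric space~$X$, and~$X$ has finite Hausdorff measure~$\mathcal{H}^1$. We may suppose that~$\Gamma_j$ converges to a continuum $\Gamma\subset X$, which has diameter~$\delta_0$.

A continuum of finite $\mathcal{H}^1$-measure is connected by injective Lipschitz paths,~\cite[Chap.~4]{AT}. Let~$\gamma$ be such a path in~$\Gamma$, non-constant and of unit speed. For almost every~$s$, the point $x:=\gamma(s)$ satisfies
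\begin{align*}
  \dist(\gamma(t),\gamma(t'))&=|t-t'|+o(|t-s|+|t'-s|)\,,\\
  \mathcal{H}^1(B(x,r)\setminus\gamma)&=o(r)\,.
\end{align*}
These are the metric differentiability theorem,~\cite{Kirchheim}, and the density theorem for Hausdorff measures,~\cite[Chap.~2]{AT}. Fix such an interior point~$x$.

Each $y\in X$ close to~$x$ lies in a continuum of diameter at least~$r_0/4$ in~$X$, obtained as a limit of arcs. Hence $\mathcal{H}^1(B(y,r))\geq r$ for $r\leq r_0/8$. Taking $r=\dist(y,\gamma)$, we see that $\dist(y,\gamma)=o(\dist(y,x))$ as $y\to x$. Since~$\gamma$ is injective, it follows that $(\rho^{-1}X,x)\to(\Real,0)$ as $\rho\to0$. Any points $x_j\in\Gamma_j$ converging to~$x$ have the required property.
\end{proof}

\subsection{The Threshold Solution}

\begin{Proposition}\label{Prop.Sol}
The function $\psi=\chi(d)$ is a weak solution of $-\Delta\psi=E_1\psi$ in~$\Omega$.
\end{Proposition}
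\begin{proof}
Let $\phi\in C_0^\infty(\Omega)$. It is enough to find functions~$U$ in the form domain which equal~$\psi$ on the support of~$\phi$ and have $\tQ[U]$ arbitrarily small. Indeed, \eqref{positive} and the Schwarz inequality give $\tQ(\psi,\phi)^2\leq\tQ[U]\,\tQ[\phi]$. If $e=0$, we take $U:=\psi_C$ for a long arc. From now on let $e>0$.

\emph{Choice of the arcs.} By~$\HS$, after reversing the curve if necessary, there are $\delta_0\in(0,r_0/8]$ and $s_j\to+\infty$ with $\dist(p(s_j),\Sigma^-)\geq2\delta_0$. Lemma~\ref{Lem.Line}, applied to arcs starting at~$p(s_j)$, gives points $x_j^+=p(t_j)$ with $t_j>0$ and $\dist(x_j^+,\Sigma^-)\geq\delta_0$. Applied to arcs in~$\Sigma^-$, it gives points $x_j^-\in\Sigma^-$. By thinning the latter sequence we arrange that $\dist(x_j^-,p([0,t_j]))\geq\delta_0$.

Let $\rho<\delta_0/10$ and let~$j$ be large. Follow each half~$\Sigma^\pm$ from~$p(0)$ until it first meets $\bar B(x_j^\pm,3\rho)$, at a point~$q^\pm$. Together the two pieces form an arc $C=C(j,\rho)$. By construction,
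$$
  \dist(x_j^\pm,C)=\dist(x_j^\pm,q^\pm)=3\rho\,,
$$
and $C\to\Sigma$ as $j\to\infty$. Fix $\beta\in(0,1)$ and put $\eps:=\beta\rho$. We claim that the function~$Z$ of~\eqref{Zeps} satisfies
\begin{equation}\label{gain}
  \liminf_{\rho\to0}\,\liminf_{j\to\infty}\,\frac{Z(\rho)}{\eps}
  \ \geq\ \frac{e}{c_0}-c\sqrt\beta\,.
\end{equation}

Choose $\rho_i\to0$ and~$j_i$ which realise the left-hand side, with~$j_i$ as large as Lemma~\ref{Lem.Line} demands for both signs. Lemma~\ref{Lem.Blow} then applies at~$q^+$ and at~$q^-$. In either limit, orient the line so that~$x_{j_i}^\pm$ tends to $(3,y_0)$. Along a subsequence, $C$~converges to a closed subset of the line which contains $t=0$ and avoids $0<t<6$. On~$O_\beta$, the functions $d/\rho$ and $D/\rho$ therefore converge to $|y|$ and $\sqrt{t^2+|y|^2}$. Since~$O_\beta$ is defined by strict inequalities, the set $\{d<\rho\leq D<\rho+\eps\}$ has volume at least
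$$
  \big(e\beta/(2c_0)-c\beta^{3/2}-o(1)\big)\,\rho^n
$$
in each of the two disjoint balls $B(x_{j_i}^\pm,5\rho)$. As $v(\rho)/\rho^{n-1}\to1$, this proves~\eqref{gain}.

\emph{Averaging.} Let $\eta>0$. By Lemma~\ref{Lem.Cut} and~\eqref{gain}, we can fix first~$\beta$ and then~$\rho$ so that the functions $u_j:=u_C$, with $C=C(j,\rho)$, satisfy
\begin{equation}\label{eta}
  \tQ(\psi,u_j)+\mu\,w_j^2\leq\eta\,,\qquad w_j:=\|\nabla(\psi_C-u_j)\|\,,
\end{equation}
for all large~$j$. On the support of~$u_j$ we have $\psi=\psi_\Gamma$ for all long arcs~$\Gamma$. The Schwarz and triangle inequalities for~$\tQ$ thus give
$$
  |\tQ(\psi,u_j)|\leq e^{1/2}\,\tQ[u_j]^{1/2}\,,\qquad
  \tQ[u_j]^{1/2}\leq\En(C)^{1/2}+w_j\,.
$$
Together with~\eqref{eta}, they show that~$w_j$ is bounded. Hence $\sup_j\tQ[u_j]<\infty$.

Pass to a subsequence in which each~$u_k$ equals~$\psi$ on the supports of~$\phi$ and of all~$u_j$ with $j<k$. Then $\tQ(u_k,u_j)=\tQ(\psi,u_j)\leq\eta$ for $j<k$. The mean $U:=(u_1+\dots+u_N)/N$ equals~$\psi$ on the support of~$\phi$ and satisfies
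$$
  \tQ[U]\leq N^{-1}\sup_j\tQ[u_j]+\eta\leq2\eta
$$
for large~$N$.
\end{proof}

\subsection{Rigidity}\label{Sec.Rigid}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Proposition~\ref{Prop.Sol} and elliptic regularity, $\psi$~is smooth in~$\Omega$. The function~$\chi(r)$ is a smooth function of~$r^2$ with non-vanishing derivative, so~$d^2$ is smooth in~$\Omega$. Thus each point of~$\Omega$ is joined to~$\Sigma$ by a unique shortest geodesic, and $x\mapsto\exp_x(-\frac12\nabla d^2)$ is a smooth retraction of~$\Omega$ onto~$\Sigma$. A smooth retract is a submanifold. On~$\Sigma$ the equation reads $\chi''(0)\operatorname{codim}\Sigma=-E_1$, so $\dim\Sigma=1$.

Being closed, connected and unbounded, $\Sigma$~is a properly embedded line. Let $\gamma:\Real\to\Sigma$ parameterise it by arc length, and let $\gamma(\tau(x))$ be the point nearest to $x\in\Omega$. The integral curves of~$\nabla d$ are normal geodesics and continue until $d=a$. Therefore the normal exponential map is a diffeomorphism of the disc bundle of radius~$a$ onto~$\Omega$. Outside~$\Sigma$ the equation says that $\Delta d=(v''/v')(d)$. Hence the volume element in Fermi coordinates is that of~\eqref{model}. If $n=2$, the volume element determines the metric and the proof is finished.

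Let $n\geq3$, so that~$\HR$ holds. Denote by~$b$ the volume of the unit ball in~$\Real^{n-1}$. It equals $\int_{\mathbb{S}^{n-1}}(\nu\cdot\nu_0)_+\,d\nu$ for any unit vector~$\nu_0$. For $s<t$ we know that
$$
  |\{s<\tau<t,\ d<r\}|=(t-s)\,b\,v(r)\,.
$$
Put $B^\pm(t,r):=B(\gamma(t),r)\cap\{\pm(\tau-t)>0\}$ for $r\leq a$. By the first variation formula, a local minimum of $\dist(x,\gamma(\cdot))$ with a value less than~$a$ can occur only at~$\tau(x)$. So, up to null sets, $B^\pm(t,r)$ is the half of the ball whose polar directions satisfy $\pm\nu\cdot\dot\gamma(t)>0$. Consequently,
$$
  V(t):=\int_0^a|B^+(t,r)|\,dr
  =\int_0^a(a-r)\,v(r)\int_{\{\nu\cdot\dot\gamma(t)>0\}}\theta_{\gamma(t)}\,d\nu\,dr\leq V_0\,,
$$
where~$V_0$ is the same integral with~$\theta$ replaced by~$1$.

Let $\Gamma:=\gamma([s,t])$. The set~$\Gamma_r$ contains the disjoint sets $B^-(s,r)$, $B^+(t,r)$ and $\{s<\tau<t,\,d<r\}$. Hence
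$$
  \int_0^a|\Gamma_r\setminus B(\gamma(s),r)|\,dr\geq(t-s)\,b\int_0^av+V(t)-V(s)\,.
$$
The left-hand side equals $\int_M(\min\{d_{\gamma(s)},a\}-d_\Gamma)_+$, which is at most
$$
  \int_s^t\int_{B(\gamma(t'),a)}\big(-\partial_{t'}d_{\gamma(t')}\big)_+\,dt'
  =\int_s^t\int_0^a\int(\nu\cdot\dot\gamma(t'))_+\,\theta_{\gamma(t')}\,v\,d\nu\,dr\,dt'\,.
$$
Combining the two bounds, we obtain
$$
  V(s)-V(t)\geq\int_s^tP\,,\qquad
  P(t):=\int_0^a\int(\nu\cdot\dot\gamma(t))_+\,(1-\theta_{\gamma(t)})\,v\,d\nu\,dr\geq0\,.
$$
Thus~$V$ is non-increasing and~$P$ is integrable. Take $t_k\to+\infty$ with $P(t_k)\to0$. Then $\theta_{\gamma(t_k)}\to1$ in measure on the forward half-ball, so $V(t_k)\to V_0$. By monotonicity $V\equiv V_0$, which means that $\theta_{\gamma(t)}=1$ almost everywhere on every forward half-ball. Reversing~$\gamma$ gives the same on the backward ones.

By the equality case of Bishop's theorem, all the balls $B(\gamma(t),a)$ have constant curvature~$K_0$, and so does their union~$\Omega$. In Fermi coordinates based on a parallel normal frame the metric is then
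$$
  \big(S'(r)-S(r)\,k(s)\cdot\omega\big)^2ds^2+dr^2+S(r)^2d\omega^2\,,
$$
where~$k$ is the curvature vector of~$\gamma$. Its volume element is that of~\eqref{model} only if $k\equiv0$. Hence~$\Omega$ is geodesic.
\end{proof}

\subsection{Bound States}
We now drop the supposition~\eqref{positive}. Theorems~\ref{EssSp} and~\ref{Main} give

\begin{Corollary}\label{DiscSp}
Assume~$\HS$, $\HA$, and either~$\HR$ or~$\HG$. Then $\inf\sigma_\mathrm{ess}(H)=E_1$, and~$H$ has an isolated eigenvalue of finite multiplicity below~$E_1$ if and only if~$\Omega$ is not geodesic.
\end{Corollary}

\begin{Remark}
Suppose, as in~\cite{K1}, that $n=2$ and that~$\Omega$ has global Fermi coordinates with metric $f^2ds^2+du^2$, where $f\geq c_->0$. Then $\dist(p(s),\Sigma^-)\geq\min\{a,c_-s\}$ for $s>0$, so~$\HS$ holds. The hypothesis $f\to1$ of~\cite{K1} implies~$\HA$, and the integrability of~$K$ together with~\eqref{condition} implies~$\HG$. For smooth ambient metrics, our results therefore contain Theorems~1--4 and Corollary~1 of~\cite{K1}. That paper also allows ambient metrics of low regularity, which we have not considered.
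\end{Remark}

\section{Examples}\label{Sec.Ex}
Take a continuous curve in a Euclidean or hyperbolic space which agrees, outside a compact parameter interval, with two geodesic rays whose mutual distance tends to infinity. Corollary~\ref{DiscSp} shows that its tube of \emph{any} radius has a bound state, unless~$\Sigma$ is a geodesic. In the hyperbolic case the threshold~$E_1$ is that of the hyperbolic model.

The remaining examples concern the limits of Theorem~\ref{Main}. In all of them $K_0=0$.

The condition~$\HS$ cannot be omitted. The folded curve $p(s)=(|s|,0,\dots,0)$ in~$\Real^n$ gives a tube which is not geodesic. It is contained in a straight tube, so it has no spectrum below~$E_1$.

The lower bound zero in~\eqref{condition} cannot be replaced by a negative number. Take the metric $f^2ds^2+du^2$ on~$\Real^2$ with $f=1+\varphi(s)u^2$, where $\varphi\geq0$ is smooth, non-zero and of compact support. Let $\Sigma=\{u=0\}$. Then $\Delta d\geq0$, so~$\psi$ is a positive supersolution of $-\Delta\psi=E_1\psi$ and $H\geq E_1$; compare~\cite{K3,KK}. The integral in~\eqref{condition} equals $-2a\int\varphi$, which can be arbitrarily close to zero.

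Finally, scalar curvature cannot replace Ricci curvature in~$\HR$. Take a complete metric on~$\Real^3$ which near the axis~$\Sigma$ has the form
$$
  \cosh^2(\lambda r)\,ds^2+dr^2+\sin^2r\,d\omega^2\,,\qquad\lambda^2=2/5\,.
$$
Its scalar curvature on the axis is $2(1-2\lambda^2)>0$, while $\Delta d=1/r+r/15+O(r^3)$. For small~$a$ the tube has positive scalar curvature, and~$\psi$ is again a positive supersolution.

\section{Concluding Remarks}
Under a lower Ricci bound, the geodesic tube is the unique maximiser of the spectral threshold among tubes of a given radius about curves satisfying~$\HS$. Neither the regularity of the curve nor the existence of Fermi coordinates plays a role.

Two questions remain open. Our proof is by contradiction and gives no estimate of the binding energy $E_1-\inf\sigma(H)$. We also do not know which integral condition should replace~\eqref{condition} in dimension $n\geq3$, when the Ricci curvature changes sign.

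\end{document}
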